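# Cut between the farthest pair: a short proof of the glass-cutting theorem for fat objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Berg, Kar, Khan and Kundu proved that among any $n$ disjoint $\varepsilon$-fat convex objects in the plane, $\Omega(\varepsilon n)$ can be separated by guillotine cuts. In $\mathbb R^d$ their bound is $\Omega(\varepsilon^{d-1}n)$. We give a self-contained proof of both bounds in about a page. It uses a single rule: cut at random between the two objects that are farthest apart, and recurse. As an application of the method, we extend the theorem to weighted objects.

## 1. Introduction

Fix $d\ge 2$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $d$.

An *object* is a compact convex subset of $\mathbb R^d$ with nonempty interior. For $0<\varepsilon\le1$, it is *$\varepsilon$-fat* if, for some $\rho$, it contains a ball of radius $\rho$ and lies in a ball of radius $\rho/\varepsilon$. A *family* is a finite set of objects with pairwise disjoint interiors, so objects may touch. The distance $\operatorname{dist}(A,B)$ is the least distance between a point of $A$ and a point of $B$.

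A hyperplane cut *destroys* an object if it meets its interior. A family is *separable* if it has at most one member, or if some hyperplane destroys none of its members and splits it into two nonempty separable families. Equivalently, successive end-to-end cuts leave its members intact in different pieces.

**Theorem 1** (de Berg, Kar, Khan and Kundu [3, Theorems 1 and 2]). *Every family of $n$ $\varepsilon$-fat objects in $\mathbb R^d$ has a separable subfamily of size $\Omega(\varepsilon^{d-1}n)$. In the plane this is $\Omega(\varepsilon n)$.*

### Previous results

Urrutia asked in 1996 whether a constant fraction of any planar family is separable. Pach and Tardos [8] showed that the answer is no in general. For $\varepsilon$-fat planar objects they proved the bound $\Omega(\varepsilon^2n)$ when the sizes are similar, and $\Omega_\varepsilon(n/\log n)$ when the sizes are arbitrary.

Linear bounds for axis-parallel squares, also with weights, appear in [1, 6, 4, 3]. All of them use randomly shifted hierarchical grids. For axis-parallel rectangles and axis-parallel cuts, the worst-case answer is $\Theta(n/\log^*n)$ [5].

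To my knowledge, the only previous proof of Theorem 1 is the one in [3]. It has three stages.

1. Build a random hierarchical grid, assign a level to each object, and discard the objects crossed by the grid of their level.
2. Bound a "local packing number" of the remaining objects relative to the grid, using theorems of van der Stappen [9].
3. Run an induction that examines the smallest cell meeting all objects. Depending on how the objects occupy the children of that cell, it uses either a grid cut or an oblique cut between an object and a child cell.

### What is new

Section 2 proves Theorem 1 with no grid, no preliminary selection of objects, and no case distinction between kinds of cuts. It invokes no result from the literature. There is one cutting rule, and it does not refer to coordinates, to the sizes of the objects, or to $\varepsilon$.

The point is that a cut between the farthest pair does two jobs. It leaves an intact object on each side, and it leaves each side far from some object on the other side. The first property pays for the large objects that are destroyed. The second forces the scale to shrink geometrically, which protects the small objects and makes the grid unnecessary.

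Section 3 is not needed for Theorem 1. It uses the same rule to prove the following strengthening, which appears to be new even for disks. The weighted result in [3] concerns only axis-parallel squares.

**Theorem 2.** *Every family of $\varepsilon$-fat objects in $\mathbb R^d$, with nonnegative weights summing to $W$, has a separable subfamily of weight $\Omega(\varepsilon^{d-1}W)$.*

Some ingredients are borrowed. Lemma 1 is the standard volume argument for fat objects (compare [9, 3]). Paying for the losses of a cut with one additional survivor is implicit in the recurrence of [3]. Summing cut probabilities over scales is familiar from Arora's work [2], and random cuts in a middle third occur in the adaptive dissection of Kolliopoulos and Rao [7].

I have not optimized the absolute constants. They are much weaker than those obtained in [3] for the special cases of disks and squares.

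## 2. Proof of Theorem 1

For a nonempty family $\mathcal F$, let
$$D(\mathcal F)=\max_{A,B\in\mathcal F}\operatorname{dist}(A,B).$$

Two members at distance $D$ lie on opposite sides of a slab of width $D$. Indeed, take the hyperplanes perpendicular to a shortest segment between them, through its two endpoints. If $D=0$, the slab is any separating hyperplane.

> **The rule.** If $\mathcal F$ has one member, keep it. Otherwise take two members at distance $D(\mathcal F)$ and the slab between them. Cut parallel to the slab, at a uniformly random position in its middle third. Discard the destroyed objects and recurse on each side.

Ties are broken in any fixed way. The farthest pair ends up intact on opposite sides of the cut, so both sides are nonempty. Hence the process terminates and the kept objects form a separable family. Moreover, **if $k$ objects are kept, then exactly $k-1$ cuts were made**.

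Put $C=12\cdot 19^d$. For the analysis, call $K\in\mathcal F$ *small in $\mathcal F$* if $D(\mathcal F)>C\operatorname{diam}K$, and *large in $\mathcal F$* otherwise. We show that large objects are few and that small objects are rarely destroyed.

**Lemma 1.** *Let $T\ge1$. Suppose that a family of $\varepsilon$-fat objects has smallest diameter $s$, and that all its pairwise distances are at most $Ts$. Then it has $O(T^d/\varepsilon^{d-1})$ members.*

*Proof.* Fix a point $p$ in a member of diameter $s$. Every member has a point within distance $(T+1)s$ of $p$. Shrink the member about that point until its diameter is $s$. By convexity, each copy lies inside its original. So the copies have disjoint interiors, and they all lie in the ball of radius $(T+2)s$ about $p$.

Each copy is $\varepsilon$-fat, so it contains a ball of radius $\varepsilon s/2$, with centre $o$ say. It also contains a point $z$ with $|z-o|\ge s/2$. Hence it contains the cone with apex $z$ whose base is the central section of this ball perpendicular to $z-o$. This cone has volume $\Omega(\varepsilon^{d-1}s^d)$. Comparing volumes proves the lemma. ∎

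**Lemma 2.** *Each object $K$ is destroyed while small with probability at most $1/2$.*

*Proof.* Let $s=\operatorname{diam}K$. Let $\mathcal F_1\supset\dots\supset\mathcal F_m$ be the families to which the rule is applied and in which $K$ is a small member. This sequence is random and may be empty. Put $D_i=D(\mathcal F_i)$, so that $D_i>Cs$.

Given the past, the cut of $\mathcal F_i$ is uniform in a range of width $D_i/3$, so it destroys $K$ with probability at most $3s/D_i$. The probability in the lemma is therefore at most $\mathbb E\big[\sum_{i=1}^m 3s/D_i\big]$. We bound this sum in every run, using the following claim.

*For every $t\ge s$, at most $19^d$ indices $i$ satisfy $t<D_i\le 2t$.*

For $i<m$, let $B_i$ be the member of the farthest pair of $\mathcal F_i$ that lies across the cut from $\mathcal F_{i+1}$. Let $B_m=K$. Since the cut is in the middle third, $B_i$ is at distance at least $D_i/3$ from every member of $\mathcal F_{i+1}$, and hence from every later $B_j$.

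Fix $p\in K$. Since $B_i$ and $K$ both belong to $\mathcal F_i$, there is a point $q_i\in B_i$ with $|q_i-p|\le D_i+s$. For the indices in the claim, the points $q_i$ are more than $t/3$ apart and lie within $3t$ of $p$. So the balls of radius $t/6$ about them are disjoint and lie in a ball of radius $19t/6$. This proves the claim.

Applying the claim with $t=2^jCs$ for $j=0,1,2,\dots$ gives
$$\sum_{i=1}^m\frac{3s}{D_i}\le\sum_{j\ge0}19^d\cdot\frac{3}{2^jC}=\frac{6\cdot19^d}{C}=\frac12. \qquad ∎$$

**Proof of Theorem 1.** Lemma 1 with $T=C$ applies to the large members of any family in the recursion. So each cut destroys at most $\lambda=O(1/\varepsilon^{d-1})$ large objects.

By Lemma 2 and linearity of expectation, in some run at most $n/2$ objects are destroyed while small. Suppose this run keeps $k$ objects. It makes $k-1$ cuts, so
$$n\le k+\lambda(k-1)+\frac n2 .$$
Therefore $k\ge \dfrac{n}{2(\lambda+1)}=\Omega(\varepsilon^{d-1}n)$. ∎

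## 3. An application: weighted objects

With weights, we can no longer sacrifice large objects, so we cut them out instead.

To *carve* $A$ from a family, repeatedly cut the piece containing $A$ along a supporting hyperplane of $A$, choosing the outer normal directions independently and uniformly. Discard the destroyed objects, and stop when $A$ is alone in its piece.

**Lemma 3.** *Let $K$ be another member of the family, of diameter $s$. Suppose that $p\in K$ satisfies $\delta:=\operatorname{dist}(p,A)>s$. Then carving $A$ almost surely cuts off or destroys $K$ after finitely many cuts. It destroys $K$ with probability at most $2ds/\delta$.*

*Proof.* Generate each outer normal $u$ uniformly from the unit ball $U$. The corresponding cut is $\{x:\langle x,u\rangle=h(u)\}$, where $h(u)=\max_{a\in A}\langle a,u\rangle$.

The function $\varphi(u)=\langle p,u\rangle-h(u)$ is concave. It equals $\delta$ at the unit vector $u_0$ pointing to $p$ from the nearest point of $A$. Let
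$$X=\{u\in U:\varphi(u)\ge -s\},\qquad Y=\{u\in U:\varphi(u)\ge s\}\subseteq X.$$
A cut with $u\notin X$ leaves $K$ intact on the side of $A$. A cut with $u\in Y$ cuts $K$ off intact. Since $\varphi$ is continuous and $\delta>s$, the set $Y$ has positive volume. This proves the first assertion.

Put $\theta=(\delta-s)/(\delta+s)$. For $u\in X$, concavity gives
$$\varphi\big((1-\theta)u_0+\theta u\big)\ge(1-\theta)\delta-\theta s=s.$$
Thus $Y\supseteq(1-\theta)u_0+\theta X$. The first sample that lies in $X$ therefore lies in $Y$ with probability at least $\theta^d\ge1-2ds/\delta$. In that event $K$ is cut off intact. ∎

**Proof of Theorem 2.** Put $T=3(C+1)$. Say that two objects *conflict* if their distance is less than $T$ times the smaller of their diameters.

Order the objects by nonincreasing diameter. An object of diameter $s$ and the earlier objects that conflict with it have pairwise distances at most $(2T+1)s$. By Lemma 1 there are $O(1/\varepsilon^{d-1})$ of them. Greedy colouring therefore partitions the family into $O(1/\varepsilon^{d-1})$ conflict-free classes. The heaviest class $\mathcal G$ has weight $\Omega(\varepsilon^{d-1}W)$.

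Process $\mathcal G$ recursively, keeping every object that ends up alone in its piece. In a family $\mathcal F$ with at least two members, let $A$ be a member of maximum diameter.

- If $A$ is small in $\mathcal F$, make one cut by the rule of Section 2.
- If $A$ is large in $\mathcal F$, carve $A$.

Then recurse on the resulting pieces. Since there are no conflicts, Lemma 3 applies to every other member of $\mathcal F$, so each carving terminates almost surely. The kept objects are separable, because a cut with no kept object on one side can be omitted.

Fix $K\in\mathcal G$ of diameter $s$, and fix $p\in K$. The rule of Section 2 is applied only to families in which every member is small. The proof of Lemma 2 applies unchanged, so these cuts destroy $K$ with probability at most $1/2$.

Let $A_1,\dots,A_m$ be, in order, the objects other than $K$ that are carved from families containing $K$. Their diameters are nonincreasing and at least $s$. Put $\delta_i=\operatorname{dist}(p,A_i)$. Since there are no conflicts, $\delta_i\ge Ts$.

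Each $A_i$ is large in a family containing $K$, so
$$\delta_i\le C\operatorname{diam}A_i+s\le(C+1)\operatorname{diam}A_i.$$
Since $A_i$ and $A_{i+1}$ do not conflict,
$$\delta_i+\delta_{i+1}\ge\operatorname{dist}(A_i,A_{i+1})\ge T\operatorname{diam}A_{i+1}\ge3\delta_{i+1}.$$
Thus $\delta_i\ge2\delta_{i+1}$, and so $\sum_i 1/\delta_i\le 2/(Ts)$ in every run. Apply Lemma 3 to each carving, conditionally on the past. The probability that some carving destroys $K$ is at most
$$\mathbb E\Big[\sum_{i=1}^m\frac{2ds}{\delta_i}\Big]\le\frac{4d}{T}\le\frac14 .$$

Every member of $\mathcal G$ is therefore kept with probability at least $1/4$. Hence some run keeps at least a quarter of the weight of $\mathcal G$. ∎

## References

1. F. Abed, P. Chalermsook, J. Correa, A. Karrenbauer, P. Pérez-Lantero, J. A. Soto and A. Wiese. On guillotine cutting sequences. *APPROX/RANDOM*, 2015.
2. S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *J. ACM* 45, 1998.
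3. M. de Berg, D. Kar, A. Khan and R. Kundu. On linear-size guillotine-separable subsets of fat convex objects, disks, and squares. arXiv:2607.24147, 2026.
4. P. Chalermsook, A. Kugelmann, L. Orgo, S. Uniyal and M. Zarsav. An improved guillotine cut for squares. *WADS*, 2025.
5. R. Gajjala, R. Raman and S. Ray. Guillotine cuts for rectangle packings and independent sets. arXiv:2612.06102, 2026.
6. A. Khan and M. R. Pittu. On guillotine separability of squares and rectangles. *APPROX/RANDOM*, 2020.
7. S. G. Kolliopoulos and S. Rao. A nearly linear-time approximation scheme for the Euclidean $k$-median problem. *SIAM J. Comput.* 37, 2007.
8. J. Pach and G. Tardos. Cutting glass. *Discrete Comput. Geom.* 24:481–495, 2000.
9. A. F. van der Stappen. *Motion Planning amidst Fat Obstacles*. PhD thesis, Utrecht University, 1994.
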